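\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Universality for random walk on growing graphs]{Universality and an exact recurrence criterion for random walk on growing graphs}
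\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random walk on an arbitrary increasing sequence of graphs or conductances. We prove that recurrence and transience are unaffected when the birth time of each edge is multiplied by its own bounded factor. We also give a necessary and sufficient criterion: two variational principles, involving only the graphs at dyadic times, determine the Green function up to universal constants. Nothing is assumed about geometry, laziness or the rate of growth. As an application, the inverse volume criterion of Dembo, Huang and Sidoravicius extends from $\Z^d$ to every graph of bounded degree. In particular, simple random walk on an independently growing internal DLA cluster of $n(t)$ particles is transient if and only if the ambient graph is transient and $\sum_t 1/n(t)<\infty$.
\end{abstract}
\maketitle

\section{Introduction}
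This paper concerns the type, recurrent or transient, of random walk on a graph that gains edges according to a schedule independent of the walk. The basic example is that of Dembo, Huang and Sidoravicius \cite{DHS}, who were motivated by the walk on a growing cluster of internal diffusion limited aggregation (IDLA, \cite{LBG}). For domains of $\Z^d$, $d\ge3$, trapped between balls of radii $f(t)$ and $Cf(t)$, they proved transience when $\sum_t f(t)^{-d}<\infty$, and recurrence otherwise under further conditions on the shape and the growth. They conjectured that the type is universal, in that it depends on the rate of growth and not on the details of the domains.

Subsequent work has followed two lines. The first derives the type from heat kernel estimates, which need geometric input: isoperimetry in \cite{DHMP,H1}, and volume doubling with Poincar\'e inequalities in \cite{DHZ}. In this way Huang \cite{H1} obtained sufficient criteria for general slowly growing graphs in terms of their volumes and Cheeger constants, and applied them to IDLA on $\Z^d$ in \cite{H2}. Particular families are treated in \cite{KKS}. The second line compares the walk with a fixed network. Proving conjectures of \cite{ABGK,DHS}, Li and Park \cite{LP} recently showed that the walk among increasing conductances is recurrent if the limiting network is recurrent, and transient if the initial network is transient. Moumeni \cite{M} gave another proof, together with a recurrence criterion for finite graphs that are frozen long enough to mix.

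The comparison theorems say nothing when a recurrent initial network grows into a transient one, for instance when finite graphs exhaust a transient graph. This is the regime in which the speed of growth matters. As far as we know, neither a necessary and sufficient condition nor an invariance property of the type was available there for general graphs. We provide both. Theorem \ref{thm:univ} shows that only the orders of magnitude of the birth times of the edges matter, and Theorem \ref{thm:crit} is an exact criterion. The same method answers the motivating question of \cite{DHS} on all graphs of bounded degree, where no shape theorem or heat kernel bound is at hand.

To state this, recall that IDLA from a vertex $o$ starts with $A_1=\{o\}$, and $A_{n+1}$ consists of $A_n$ and the point at which an independent simple random walk from $o$ first leaves $A_n$.

\begin{thm}\label{thm:idla}
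Let $\G$ be an infinite connected graph of bounded degree, with transition probabilities $p_t(x,y)$. For almost every realization of $\{A_n\}$, the following holds for all non-decreasing sequences of integers $n(t)\ge2$. Let $X_0=o$, and let $\{X_t\}$ take its step at time $t$ as simple random walk on the subgraph induced by $A_{n(t)}$. If $\G$ is transient and $\sum_t 1/n(t)<\infty$, then $o$ is almost surely visited finitely often. Otherwise it is almost surely visited infinitely often. Moreover,
\[
\sum_{t<T}\bP(X_t=o)\asymp\sum_{t<T}\Big(p_t(o,o)+\frac1{n(t)}\Big),\qquad T\ge1,
\]
with constants that depend on the realization, but not on $T$ or $n(\cdot)$.
\end{thm}

\subsection{Framework and main results}
Let $V$ be a countable set with a root $o$, and $\N=\{0,1,\dots\}$. A \emph{network} is a symmetric function $c:V\times V\to[0,\infty)$ such that each $c(x,\cdot)$ has finite support. Loops are allowed. A \emph{growing network} is a sequence of networks $c_0\le c_1\le\cdots$ with $\pi_0(o)>0$, where
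\[
\pi_t(x):=\sum_y c_t(x,y).
\]
Its volume is $v(t):=\sum_x\pi_t(x)\le\infty$. Growing graphs $\{\G_t\}$ are the case where $c_t(x,y)$ counts the edges between $x$ and $y$. The walk $\{X_t\}$ starts at $X_0=o$ and moves at time $t$ according to
\[
P_t(x,y):=c_t(x,y)/\pi_t(x),
\]
with $P_t(x,x):=1$ if $\pi_t(x)=0$. Random environments independent of the walk are covered by conditioning. Our object is the Green function
\[
\cG(T):=\sum_{t<T}\frac{\bP(X_t=o)}{\pi_t(o)},\qquad 1\le T\le\infty.
\]

\begin{defn}
The walk is \emph{recurrent} if it almost surely visits $o$ infinitely often, and \emph{transient} if it almost surely visits $o$ finitely often.
\end{defn}

The following auxiliary fact reduces the type to the Green function.

\begin{ppn}\label{ppn:01}
Suppose $\sup_t\pi_t(o)<\infty$. Then the walk is transient if $\cG(\infty)<\infty$, and recurrent otherwise. For every $r$, the type depends only on $(c_t)_{t\ge r}$.
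\end{ppn}

Our first main result is the universality of the type.

\begin{thm}\label{thm:univ}
Let $(c_t)$ and $(c'_t)$ be growing networks on $V$, and let $K\ge1$ be an integer. If
\begin{equation}\label{eq:sandwich}
c_t\le c'_{Kt}\quad\text{and}\quad c'_t\le c_{Kt}
\end{equation}
for all $t\ge0$, then their Green functions satisfy
\[
C^{-1}\cG(T)\le\cG'(T)\le C\cG(T),\qquad T\ge1,
\]
where $C$ depends only on $K$. If $\sup_t\pi_t(o)<\infty$ and \eqref{eq:sandwich} holds for all large $t$, then the two walks have the same type.
\end{thm}

\begin{remark}
For graphs, \eqref{eq:sandwich} says that the birth times $b(e),b'(e)$ of each edge satisfy $b(e)/K\le b'(e)\le Kb(e)$. The factor may vary arbitrarily from edge to edge. Thus the order of the births may change, and $\G_t$ and $\G'_t$ may have very different volumes and isoperimetry. The theorem also shows that the type is determined by $\G_1,\G_2,\G_4,\dots$, and that speeding up the growth by a constant factor never causes a phase transition. Laziness is irrelevant as well, by Lemma \ref{lem:fine}.

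Boundedness of $K$ cannot be relaxed. Given integers $K(t)\uparrow\infty$, put $s_0=0$ and choose $s_j\ge2s_{j-1}+2$ so large that $|\{t:tK(t)<s_j\}|\le s_j/j^2$. Let $n(t)=s_j$ for $s_{j-1}\le t<s_j$. Then $\sum_t1/n(t)=\infty$ and $\sum_t1/n(tK(t))<\infty$, so on a transient graph the two schedules have different types by Theorem \ref{thm:idla}.
\end{remark}

\begin{ex}
In any locally finite connected graph, let $\B_r$ be the subgraph induced by the ball of radius $r$ about $o$, and let $a>0$. If growing subgraphs satisfy $\B_{t^a/C}\subseteq\G_t\subseteq\B_{Ct^a}$ for large $t$, then Theorem \ref{thm:univ} shows that $\{\G_t\}$ has the type of $\{\B_{1+t^a}\}$.

When degrees are bounded, this applies to the first passage percolation balls of radius $t^a$ with i.i.d.\ exponential passage times. Indeed, by Chernoff's bound and a union bound, almost surely every long self-avoiding path from $o$ has passage time comparable to its length.
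\end{ex}

We turn to the criterion. Write
\[
\Delta_tf(x):=\sum_yc_t(x,y)\big(f(x)-f(y)\big),\qquad \|f\|_m^2:=\sum_xm(x)f(x)^2,
\]
and $\ell^2(m):=\{f:\|f\|_m<\infty\}$. In $\|\nu\|_{1/m}^2=\sum_x\nu(x)^2/m(x)$ we use $0/0=0$. Put
\[
t_k:=2^k-1,\qquad \wh\Delta_k:=\Delta_{t_k},\qquad m_k:=2^{-k}\pi_{t_k}.
\]
Functions $u_k\in\ell^2(m_k)$ move a unit mass from $o$ by the rule $\nu_0=\delta_o$, $\nu_{k+1}=\nu_k-\wh\Delta_ku_k$. In words, at stage $k$ each $x$ sends the amount $c_{t_k}(x,y)u_k(x)$ to each $y$. Taking the infimum over all such functions, define
\begin{equation}\label{eq:R}
\cR_n:=\inf\sum_{k<n}\Big(|u_k(o)|+\|u_k\|_{m_k}^2+\|\nu_{k+1}\|_{1/m_k}^2\Big).
\end{equation}
Taking the infimum over $\epsilon\ge0$ and $\phi_k\in\ell^2(m_k)$ with $\phi_0(o)=1$ and $\phi_n=0$, define
\begin{equation}\label{eq:C}
\cC_n:=\inf\Big\{\epsilon+\sum_{k<n}\Big(\|\phi_k-\phi_{k+1}\|_{m_k}^2+\|(\wh\Delta_k\phi_k-\epsilon\delta_o)_+\|_{1/m_k}^2\Big)\Big\}.
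\end{equation}

\begin{thm}\label{thm:crit}
For every growing network and all $2^{n-1}\le T<2^n$, $n\ge1$, the numbers $\cG(T)$, $\cR_n$ and $1/\cC_n$ agree up to a universal constant factor. If $\sup_t\pi_t(o)<\infty$, then
\begin{enumerate}
\item[(a)] the walk is transient if and only if some infinite sequence $(u_k)$ makes the series in \eqref{eq:R} converge;
\item[(b)] the walk is recurrent if and only if $\inf_n\cC_n=0$.
\end{enumerate}
\end{thm}

\begin{remark}
These statements play the roles of the Thomson and Dirichlet principles: either type can be certified by test functions. For example, on finite graphs, taking $\epsilon=0$ and each $\phi_k$ constant gives $1/\cC_n\ge\sum_{k<n}2^k/v(t_k)$. Variational principles for general non-reversible chains are known \cite{Doyle,GL}. What is specific to growing networks is that \eqref{eq:R} and \eqref{eq:C} treat the time increments and the Laplacians in separate terms, and use one graph per dyadic time scale.
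\end{remark}

\subsection{The volume criterion on a general graph}
Fix an infinite connected graph $\G$ with degrees $\pi(x)\le D$ and Laplacian $\Delta$. Put $H(T):=\sum_{t<T}p_t(o,o)/\pi(o)$. The \emph{interior} $\G_t^\circ$ of a subgraph $\G_t$ is the set of vertices all of whose edges in $\G$ belong to $\G_t$. The following quantity replaces the volume of an inscribed Euclidean ball.

\begin{defn}
The \emph{harmonic volume} $\omega(A)\in[1,\infty]$ of a set of vertices $A$ is given by
\[
\frac1{\omega(A)}:=\inf_f\sum_x\big((\delta_o-\Delta f)_+(x)\big)^2,
\]
where $f\ge0$ ranges over the functions with finite support contained in $A$.
\end{defn}

Thus $\omega(A)\ge M$ whenever a unit mass at $o$ can be spread to height at most $1/M$ by toppling only in $A$, as in the divisible sandpile \cite{LevP}.

\begin{thm}\label{thm:vol}
Let $\{\G_t\}$ be growing subgraphs of $\G$, with $o$ not isolated in $\G_0$. For some $C=C(D)$ and all $T\ge1$,
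\begin{equation}\label{eq:vol}
\max\Big\{\frac{H(T)}{12},\ \frac12\sum_{t<T}\frac1{v(t)}\Big\}\le\cG(T)\le C\Big(H(T)+\sum_{t<T}\frac1{\omega(\G_t^\circ)}\Big).
\end{equation}
In particular, if $\omega(\G_t^\circ)\ge\kappa v(t)$ for some $\kappa>0$ and all $t$, then the walk is transient if and only if $\G$ is transient and $\sum_t1/v(t)<\infty$.
\end{thm}

The main point is the upper bound, which requires no geometric assumption on $\G$. Theorem \ref{thm:idla} follows once we show that IDLA clusters have harmonic volume of order $n$ on every graph.

\begin{ex}
In $\Z^d$, the divisible sandpile of mass $M$ at the origin stabilizes at heights at most $1$, and topples only within distance $CM^{1/d}$ of the origin \cite{LevP}. Hence a ball of radius $r$ has harmonic volume at least $cr^d$. So \eqref{eq:vol} contains the criterion $\sum_tf(t)^{-d}<\infty$ for all the domains of \cite[Conjecture 1.2]{DHS}.
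\end{ex}

\begin{remark}
It is speculated in \cite{H1} that $\bP(X_t=o)\ge c/v(t)$ for all growing graphs of bounded degree. Theorem \ref{thm:vol} gives this after summation in $t$. Pointwise it fails, already for the lazy walk on trees of degree at most $3$.

To see this, suppose a finite tree with a leaf $z\ne o$ has been built. Attach to $z$ a half-line and an infinite binary tree. The lazy walk $Y$ from $o$ on this graph eventually stays in the binary tree, so for some $s$ it is outside the binary tree at time $s$ with probability at most $1/j$. In the growing graph, attach to $z$ a path of length $2^s$, and call the resulting volume $v$. Wait until a time $t$ when the law of $X_t$ is at most twice the stationary law. Then attach to $z$ the first $s$ levels of the binary tree and wait $s$ steps. By reversibility,
\[
\bP(X_{t+s}=o)\le\frac{2\deg(o)}{v}\,\bP(Y_s\notin\text{binary tree})\le\frac6{jv},
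\]
while $v(t+s)\le Cv$. Repeating this at the far end of the path for $j=1,2,\dots$ gives $\liminf_tv(t)\bP(X_t=o)=0$.
\end{remark}

Theorem \ref{thm:univ} concerns perturbations in time. We make no claim about bounded perturbations of the values of the conductances, or about the monotonicity question of \cite[Conjecture 1.8]{DHS}.

\section{Proof of Theorems \ref{thm:univ} and \ref{thm:crit}}\label{sec:2}
We compare the walk with an auxiliary chain that freezes each network for an exponential time. The comparisons rest on two energy identities, and conclude by the elementary fact that for $x,y>0$,
\begin{equation}\label{eq:elem}
|x-y|^2\le Axy\quad\Longrightarrow\quad (A+2)^{-1}\le x/y\le A+2.
\end{equation}
Write $\la f,g\ra:=\sum_xf(x)g(x)$ and
\[
\cE_k(f,g):=\frac12\sum_{x,y}c_k(x,y)\big(f(x)-f(y)\big)\big(g(x)-g(y)\big),
\]
with $\cE_k(f):=\cE_k(f,f)$. Recall that $P_k$ is a self-adjoint contraction of $\ell^2(\pi_k)$ and $\Delta_k=\pi_k(I-P_k)$. So for $f,g\in\ell^2(\pi_k)$,
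\[
\la\Delta_kf,g\ra=\cE_k(f,g),\qquad \cE_k(f)\le2\|f\|^2_{\pi_k},\qquad\|\Delta_kf\|_{1/\pi_k}\le2\|f\|_{\pi_k}.
\]
Since the network grows, the spaces $\ell^2(\pi_k)$ decrease, and the forms
\[
\cD_k:=\cE_k-\cE_{k-1},\qquad\cE_{-1}:=0,
\]
are non-negative.

A \emph{toppling sequence} is a sequence $u_k\in\ell^2(\pi_k)$. Its masses are $\nu_0=\delta_o$ and $\nu_{k+1}=\nu_k-\Delta_ku_k\in\ell^2(1/\pi_k)$. The first identity is the computation of Li and Park \cite[Section 2]{LP}, who apply it to the law of the walk. They discard the terms $\la\nu_k+\nu_{k+1},u_k\ra$, which we shall need.

\begin{lem}\label{lem:fwd}
For any toppling sequence,
\[
Q_n:=\sum_{k<n}\big(2u_k(o)-\la\nu_k+\nu_{k+1},u_k\ra\big)\ge0,
\]
and $|f(o)-\la\nu_n,f\ra|^2\le Q_n\cE_n(f)$ for all $f\in\ell^2(\pi_n)$.
\end{lem}

\begin{proof}
Put $S_i:=\sum_{k=i}^{n-1}u_k$. Using $\cE_j(u_j,f)=\la\nu_j-\nu_{j+1},f\ra$, we get
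\begin{align*}
\sum_{i<n}\cD_i(S_i)&=\sum_{j,k<n}\cE_{j\wedge k}(u_j,u_k)\\
&=\sum_{k<n}\big(2\la\nu_0-\nu_k,u_k\ra+\la\nu_k-\nu_{k+1},u_k\ra\big)=Q_n.
\end{align*}
Likewise $f(o)-\la\nu_n,f\ra=\sum_{j<n}\cE_j(u_j,f)=\sum_{i<n}\cD_i(S_i,f)$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Now fix any numbers $\lambda_k>0$, and set $m_k:=\lambda_k\pi_k$. The operator
\[
m_k+\Delta_k=\pi_k\big((1+\lambda_k)I-P_k\big)
\]
is inverted by a Neumann series. Its inverse preserves positivity, and maps $\ell^2(1/\pi_k)$ to the functions in $\ell^2(\pi_k)$ that vanish where $\pi_k$ does. Given $n\ge1$, put $g_k=w_k=0$ for $k\ge n$. For $k=n-1,\dots,0$ define $w_k:=(m_k+\Delta_k)^{-1}(\delta_o-\Delta_kg_{k+1})$ and $g_k:=g_{k+1}+w_k$, so that
\begin{equation}\label{eq:back}
m_kw_k+\Delta_kg_k=\delta_o,\qquad k<n.
\end{equation}
Let $\Gamma_n:=g_0(o)$. This is the Green function of the chain that runs the continuous time walk on $c_k$ for an exponential time of rate $\lambda_k$, successively for $k<n$. The second identity is the usual energy estimate for an implicit Euler scheme. The growth of the network contributes the terms $\cD_k(g_k)$, which will be crucial.

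\begin{lem}\label{lem:bwd}
We have
\[
\sum_{k<n}\Big(2\|w_k\|^2_{m_k}+\cE_k(w_k)+\cD_k(g_k)\Big)=2\Gamma_n.
\]
\end{lem}

\begin{proof}
Pairing \eqref{eq:back} with $2w_k=2(g_k-g_{k+1})$ gives
\[
2w_k(o)=2\|w_k\|^2_{m_k}+\cE_k(w_k)+\cE_k(g_k)-\cE_k(g_{k+1}).
\]
Sum over $k<n$, using $g_n=0$ and $\cE_{-1}=0$.
\end{proof}

In the next lemma, $\cR_n$ and $\cC_n$ are defined by \eqref{eq:R} and \eqref{eq:C} with the present $m_k$, and with $\Delta_k$ in place of $\wh\Delta_k$.

\begin{lem}\label{lem:var}
We have $\Gamma_n>0$, and every toppling sequence satisfies
\begin{equation}\label{eq:stab}
\Big|\Gamma_n-\sum_{k<n}u_k(o)\Big|^2\le\Gamma_n\sum_{k<n}\|\nu_{k+1}-m_ku_k\|^2_{1/m_k}.
\end{equation}
Moreover,
\[
\tfrac14\Gamma_n\le\cR_n\le3\Gamma_n,\qquad \tfrac14\le\Gamma_n\cC_n\le3,
\]
and a single toppling sequence attains the bound $3\Gamma_n$ in \eqref{eq:R} for all $n$.
\end{lem}

\begin{proof}
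For a toppling sequence and any $\phi_k\in\ell^2(\pi_k)$ with $\phi_n=0$, telescoping $\la\nu_k,\phi_k\ra$ gives
\begin{equation}\label{eq:dual}
\phi_0(o)=\sum_{k<n}\Big(\la\nu_{k+1},\phi_k-\phi_{k+1}\ra+\la\Delta_k\phi_k,u_k\ra\Big).
\end{equation}
For $\phi=g$ this reads, by \eqref{eq:back},
\[
\Gamma_n=\sum_{k<n}u_k(o)+\sum_{k<n}\la\nu_{k+1}-m_ku_k,w_k\ra.
\]
Lemma \ref{lem:bwd} gives $\sum_k\|w_k\|^2_{m_k}\le\Gamma_n$, so \eqref{eq:stab} follows. If $S$ denotes the sum in \eqref{eq:R}, then \eqref{eq:stab} yields $\Gamma_n\le S+(2\Gamma_nS)^{1/2}$. Hence $\Gamma_n\le4S$.

Next define recursively $u_k^*:=(m_k+\Delta_k)^{-1}\nu_k^*$, so that $\nu^*_{k+1}=m_ku_k^*$. These functions are non-negative, do not depend on $n$, and satisfy $u_0^*(o)>0$. By \eqref{eq:stab}, $\Gamma_n=\sum_{k<n}u^*_k(o)>0$. Since
\[
\la\nu_k^*+\nu^*_{k+1},u_k^*\ra=2\|u_k^*\|^2_{m_k}+\cE_k(u_k^*),
\]
Lemma \ref{lem:fwd} gives $\sum_{k<n}\|u_k^*\|^2_{m_k}\le\Gamma_n$. So the sum in \eqref{eq:R} for $u^*$ is at most $3\Gamma_n$.

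The choice $\phi=g/\Gamma_n$, $\epsilon=1/\Gamma_n$ shows that $\cC_n\le3/\Gamma_n$, by \eqref{eq:back} and Lemma \ref{lem:bwd}. Conversely, let $(\epsilon,\phi)$ give the value $S$ in \eqref{eq:C}. Apply \eqref{eq:dual} to $u^*$. As $u^*\ge0$, we may bound $\Delta_k\phi_k$ by $\epsilon\delta_o+(\Delta_k\phi_k-\epsilon\delta_o)_+$. This gives $1\le\Gamma_nS+(2\Gamma_nS)^{1/2}$, and hence $\Gamma_nS\ge1/4$.
\end{proof}

We now return to the walk. For $\theta\in(0,1]$, the \emph{$\theta$-walk} starts at $o$ and has transition kernels $(1-\theta)I+\theta P_t$. Let $\nu_t$ be its law at time $t$, and put
\begin{equation}\label{eq:theta}
u_t:=\theta\nu_t/\pi_t,\qquad q_t:=\|u_t\|^2_{\pi_t},\qquad\cG_\theta(T):=\sum_{t<T}u_t(o).
\end{equation}
Then $\cG_1=\cG$, and $(u_t)$ is a finitely supported toppling sequence with masses $\nu_t$. Since $\la\nu_t,u_t\ra=q_t/\theta$ and $\la\nu_{t+1},u_t\ra\ge0$, Lemma \ref{lem:fwd} gives
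\begin{equation}\label{eq:coll}
\sum_{t<T}q_t\le2\theta\,\cG_\theta(T).
\end{equation}

\begin{lem}\label{lem:fine}
Let $\Gamma_T$ be defined from $(c_t)$ with $\lambda_t\equiv1$. Then $\cG_\theta(T)$ and $\Gamma_T$ agree up to a factor depending only on $\theta$. Consequently, for a universal $C$ and every toppling sequence,
\begin{equation}\label{eq:thomson}
\cG(T)\le C\sum_{t<T}\Big(|u_t(o)|+\|u_t\|^2_{\pi_t}+\|\nu_{t+1}\|^2_{1/\pi_t}\Big).
\end{equation}
\end{lem}

\begin{proof}
For the sequence \eqref{eq:theta}, $\nu_{t+1}-\pi_tu_t=(\theta^{-1}-1)\pi_tu_t-\Delta_tu_t$. Its norm in $\ell^2(1/\pi_t)$ is at most $(\theta^{-1}+1)q_t^{1/2}$. So \eqref{eq:stab} and \eqref{eq:coll} give
\[
|\Gamma_T-\cG_\theta(T)|^2\le2\theta(\theta^{-1}+1)^2\,\Gamma_T\,\cG_\theta(T),
\]
and we apply \eqref{eq:elem}. Then \eqref{eq:thomson} follows from Lemma \ref{lem:var}.
\end{proof}

The next lemma is the main step. During each dyadic block of time we test the law of the walk against the auxiliary Green function of a slightly \emph{later} block. That function has a controlled gradient on every edge that the walk may be using.

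\begin{lem}\label{lem:dyadic}
Let $(c_t)$ and $(\wh c_k)$ be growing networks with $\wh c_0=c_0$. Suppose that for some integer $\ell\ge1$,
\begin{equation}\label{eq:blocks}
\wh c_k\le c_t\le\wh c_{k+\ell}\qquad\text{whenever }t_k\le t\le t_{k+1}.
\end{equation}
Let $\wh\Gamma_n$ be defined from $(\wh c_k)$ with $\lambda_k=2^{-k}$. Then for $2^{n-1}\le T<2^n$, the numbers $\cG(T)$ and $\wh\Gamma_n$ agree up to a factor depending only on $\ell$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:fine} we may replace $\cG(T)$ by $\wt\cG:=\cG_{1/2}(T)$. Let $u_t,\nu_t,q_t$ be as in \eqref{eq:theta} with $\theta=1/2$. Hats refer to $(\wh c_k)$. Let $m_k=2^{-k}\wh\pi_k$, and let $g_k,w_k$ solve \eqref{eq:back} for $(\wh c_k)$. Constants $C$ depend only on $\ell$.

\smallskip\noindent\emph{Step 1: bounds for the walk.}
The operator $\overline P_t=(I+P_t)/2$ has spectrum in $[0,1]$, and $\nu_{t+1}=2\pi_t\overline P_tu_t$. As $\pi_{t+1}\ge\pi_t$,
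\begin{equation}\label{eq:diss}
q_{t+1}\le\|\overline P_tu_t\|^2_{\pi_t}\le\la\pi_tu_t,\overline P_tu_t\ra=q_t-\tfrac12\cE_t(u_t).
\end{equation}
For $0\le k<n$ put $I_k:=\{t:t_k\le t<t_{k+1}\wedge T\}$ and $s_k:=2^kq_{t_k}$. These blocks partition $[0,T)$, and $|I_k|\le2^k$, with equality for $k\le n-2$. Since $q_t$ is non-increasing, $s_k\le2\sum_{t\in I_{k-1}}q_t$ for $k\ge1$. So by \eqref{eq:coll},
\begin{equation}\label{eq:sk}
\sum_{k<n}s_k\le3\wt\cG.
\end{equation}
By \eqref{eq:diss}, the Cauchy--Schwarz inequality and $\wh\pi_k\le\pi_t$ on $I_k$,
\begin{equation}\label{eq:block}
\sum_{t\in I_k}\cE_t(u_t)^{1/2}\le(2s_k)^{1/2},\qquad\sum_{t\in I_k}\|u_t\|_{m_k}\le s_k^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: bounds for the auxiliary chain.}
Put
\[
b_i:=\|w_i\|^2_{m_i}+\wh\cE_i(w_i)+\wh\cD_i(g_i),\qquad B_k:=\sum_{i=k}^{k+\ell}b_i^{1/2}.
\]
By Lemma \ref{lem:bwd},
\begin{equation}\label{eq:Bk}
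\sum_kB_k^2\le2(\ell+1)^2\,\wh\Gamma_n.
\end{equation}
For $k\le j\le k+\ell$ we have $g_j-g_{k+\ell}=\sum_{i=j}^{k+\ell-1}w_i$, and $\wh\cD_j\le\wh\cE_j\le\wh\cE_i$ for $i\ge j$. The triangle inequality therefore gives
\[
\wh\cE_k(g_k-g_{k+\ell})^{1/2}\le B_k,\qquad \wh\cD_j(g_{k+\ell})^{1/2}\le b_j^{1/2}+B_k\le2B_k.
\]
Summing the squares of the latter bound over $k<j\le k+\ell$, we obtain
\begin{equation}\label{eq:young}
(\wh\cE_{k+\ell}-\wh\cE_k)(g_{k+\ell})\le4\ell B_k^2.
\end{equation}

\smallskip\noindent\emph{Step 3: comparison.}
Telescope $\la\nu_{t_k},g_{k+\ell}\ra$ over $0\le k\le n-1$. Since $\nu_t-\nu_{t+1}=\Delta_tu_t$ and $g_{n-1+\ell}=0$,
\begin{equation}\label{eq:tele}
g_\ell(o)=\sum_{k<n}\sum_{t\in I_k}\cE_t(u_t,g_{k+\ell})+\sum_{k=1}^{n-1}\la\nu_{t_k},w_{k+\ell-1}\ra.
\end{equation}
For $t\in I_k$, equation \eqref{eq:back} gives $\wh\cE_k(u_t,g_k)=u_t(o)-\la m_kw_k,u_t\ra$. Hence
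\begin{align*}
\cE_t(u_t,g_{k+\ell})-u_t(o)={}&-\la m_kw_k,u_t\ra-\wh\cE_k(u_t,g_k-g_{k+\ell})\\
&+(\cE_t-\wh\cE_k)(u_t,g_{k+\ell}).
\end{align*}
By \eqref{eq:blocks}, we have $\wh\cE_k\le\cE_t$, and the form $\cE_t-\wh\cE_k$ is non-negative and bounded above by both $\cE_t$ and $\wh\cE_{k+\ell}-\wh\cE_k$. Applying the Cauchy--Schwarz inequality to each of the three terms and using Step 2,
\[
|\cE_t(u_t,g_{k+\ell})-u_t(o)|\le B_k\Big(\|u_t\|_{m_k}+(1+2\sqrt\ell)\,\cE_t(u_t)^{1/2}\Big).
\]
By \eqref{eq:block}, the sum of this over $t\in I_k$ is at most $CB_ks_k^{1/2}$.

For the last sum in \eqref{eq:tele}, note that $\pi_{t_k}\le\wh\pi_{k+\ell-1}=2^{k+\ell-1}m_{k+\ell-1}$ by \eqref{eq:blocks}. Thus
\[
|\la\nu_{t_k},w_{k+\ell-1}\ra|\le2q_{t_k}^{1/2}\|w_{k+\ell-1}\|_{\pi_{t_k}}\le CB_ks_k^{1/2}.
\]
With \eqref{eq:sk} and \eqref{eq:Bk}, these bounds show that $|g_\ell(o)-\wt\cG|\le C(\wh\Gamma_n\wt\cG)^{1/2}$.

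Finally, $m_k(o)\ge2^{-k}\pi_0(o)$ because $\wh c_0=c_0$, and $1/\pi_0(o)=2u_0(o)\le2\wt\cG$. So
\[
|\wh\Gamma_n-g_\ell(o)|\le\sum_{k<\ell}|w_k(o)|\le\sum_{k<\ell}\Big(\frac{b_k}{m_k(o)}\Big)^{1/2}\le C(\wh\Gamma_n\wt\cG)^{1/2}.
\]
We conclude by \eqref{eq:elem}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:univ}.}
Taking $t=0$ in \eqref{eq:sandwich} shows that $c_0=c'_0$. Choose $j$ with $K\le2^j$, so that $Kt_k\le t_{k+j}$ for all $k$. Put $\wh c_k:=c_{t_{(k-j)_+}}$. Then $\wh c_k\le c'_{t_k}$, and
\[
c'_{t_{k+1}}\le c_{t_{k+1+j}}=\wh c_{k+2j+1}.
\]
The same inequalities hold with $c$ in place of $c'$. So both networks satisfy \eqref{eq:blocks} with the same $(\wh c_k)$ and $\ell=2j+1$. By Lemma \ref{lem:dyadic}, $\cG(T)$ and $\cG'(T)$ are both comparable to $\wh\Gamma_n$.

If \eqref{eq:sandwich} holds only for $t\ge r$, replace both $c_t$ and $c'_t$ by $c_r$ for $t<Kr$. Since $c_r\le c'_{Kr}$, the new sequences are growing networks, and they satisfy \eqref{eq:sandwich} for all $t$. The claim about types follows from Proposition \ref{ppn:01}.\qed

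\medskip
\noindent\emph{Proof of Theorem \ref{thm:crit}.}
Apply Lemma \ref{lem:dyadic} with $\wh c_k=c_{t_k}$ and $\ell=1$, and then Lemma \ref{lem:var} to $(\wh c_k)$ with $\lambda_k=2^{-k}$. This gives the comparison of $\cG(T)$, $\cR_n$ and $1/\cC_n$. Statements (a) and (b) follow from Proposition \ref{ppn:01}. For the necessity in (a), use the single sequence provided by Lemma \ref{lem:var}.\qed

\section{Proof of Proposition \ref{ppn:01}}\label{sec:3}
If $\cG(\infty)<\infty$, the expected number of visits to $o$ is finite and the walk is transient. For the converse we use that a backward step of the walk decreases energy; a dual contraction appears in \cite{M}. Let $f$ have finite support. We claim that
\begin{align}
f'=P_tf+\frac{\delta_o}{\pi_t(o)}\quad&\Longrightarrow\quad\cE_t(f')-2f'(o)\le\cE_t(f)-2f(o),\label{eq:A}\\
f'=P_tf\text{ off }o,\ \ f'(o)=f(o)\quad&\Longrightarrow\quad\cE_t(f')\le\cE_t(f).\label{eq:B}
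\end{align}
Indeed, put $w=f'-f$. In the first case $\pi_tw=\delta_o-\Delta_tf$. In the second, $w(o)=0$ and $\pi_tw=-\Delta_tf$ off $o$. In both cases the left side of the inequality minus the right side equals $\cE_t(w)-2\|w\|^2_{\pi_t}\le0$.

Let $\bP_{s,x}$ be the law of the walk started at $x$ at time $s$, and put
\[
\gamma^T_s(x):=\sum_{t=s}^{T-1}\frac{\bP_{s,x}(X_t=o)}{\pi_t(o)},\qquad M_{r,T}:=\max_{r\le s<T}\gamma_s^T(o).
\]
The functions $\gamma_s^T$ have finite support, and $\gamma_s^T=P_s\gamma_{s+1}^T+\delta_o/\pi_s(o)$ with $\gamma_T^T=0$. Backward induction using \eqref{eq:A} and $\cE_s\le\cE_{s+1}$ gives
\begin{equation}\label{eq:gamma}
\cE_s(\gamma_s^T)\le2\gamma^T_s(o).
\end{equation}
By the strong Markov property at the first visit to $o$ from time $r$ on,
\[
M_{r,T}\le M_{0,T}\le r/\pi_0(o)+M_{r,T}.
\]
So the property
\begin{equation}\label{eq:M}
\lim_{T\to\infty}M_{r,T}=\infty
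\end{equation}
holds for all $r$ or for none. It holds if $\cG(\infty)=\infty$, since $\cG(T)\le M_{0,T}$.

Assume \eqref{eq:M}, and let $h_t(x)$ be the $\bP_{t,x}$-probability of visiting $o$ at some time $\ge t$. Fix $r<T$, let $s$ attain the maximum $M=M_{r,T}$, and put $f_s:=\gamma_s^T/M$. Then $f_s(o)=1$, and $\cE_s(f_s)\le2/M$ by \eqref{eq:gamma}. Also $f_s\le h_s$, by the strong Markov property and the maximality of $M$.

For $t=s-1,\dots,r$ define $f_t:=P_tf_{t+1}$ off $o$, and $f_t(o):=1$. By induction and \eqref{eq:B}, we have $f_r\le h_r$ and $\cE_r(f_r)\le2/M$. Suppose $x$ is joined to $o$ by a path in $c_r$, whose edges have total resistance $R$. Then the Cauchy--Schwarz inequality along the path gives
\[
h_r(x)\ge f_r(x)\ge1-(2R/M_{r,T})^{1/2}.
\]
Letting $T\to\infty$, we get $h_r(x)=1$. Edges are never removed, so $X_r$ is always joined to $o$ in $c_r$. As $r$ is arbitrary, the walk is recurrent.

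Thus $\cG(\infty)=\infty$ implies \eqref{eq:M}, which implies recurrence, which in turn implies $\cG(\infty)=\infty$. Since \eqref{eq:M} involves only $(c_t)_{t\ge r}$, the proof is complete.\qed

\section{Proof of Theorems \ref{thm:vol} and \ref{thm:idla}}\label{sec:4}
In this section $\pi,P,\Delta,\cE$ without a time index refer to $\G$, and $\|\cdot\|_2$ is the unweighted $\ell^2$ norm.

\medskip
\noindent\emph{Proof of Theorem \ref{thm:vol}.}
We start with the lower bounds, using \eqref{eq:theta} with $\theta=1$. By the Cauchy--Schwarz inequality $q_t\ge1/v(t)$, so \eqref{eq:coll} gives $\sum_{t<T}1/v(t)\le2\cG(T)$.

Next let $f:=\sum_{t<T}p_t(o,\cdot)/\pi$ and $H:=H(T)=f(o)$. Since $\Delta f=\delta_o-p_T(o,\cdot)$, we have $\cE(f)\le H$. Applying \eqref{eq:coll} to the constant network $\G$ gives $\|f\|^2_\pi\le2TH$. Applying it to $\{\G_t\}$ gives some $t<T$ with $q_t\le2\cG(T)/T$. As $Q_t\le2\cG(T)$, Lemma \ref{lem:fwd} yields
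\[
H\le\la\nu_t,f\ra+\big(Q_t\cE(f)\big)^{1/2}\le(2+\sqrt2)\big(\cG(T)H\big)^{1/2}.
\]
Hence $H\le12\cG(T)$.

For the upper bound we construct a toppling sequence for \eqref{eq:thomson}. It follows the walk on $\G$, except that each vertex may topple only up to a budget that increases with time. The comparison with the budget is a form of the least action principle for sandpiles \cite{FLP,LevP}.

\smallskip\noindent\emph{Step 1: the budget.}
For $t<T$ put $\omega_t:=\omega(\G_t^\circ)$ and $j(t):=\lfloor\log_2(\omega_t\wedge T)\rfloor$. Both are non-decreasing. For each value $j$ taken by $j(\cdot)$, let $t$ be the first time it is taken. Choose $f_j\ge0$ with finite support in $\G_t^\circ$ such that $\rho_j:=(\delta_o-\Delta f_j)_+$ satisfies $\|\rho_j\|_2^2\le2^{1-j}$. With $j$ ranging over these values, define
\[
F_t:=\min_{j\ge j(t)}f_j,\qquad\sigma_t:=\max_{j\ge j(t)}\rho_j.
\]
Then $F_t$ is non-decreasing in $t$ and is supported in $\G_t^\circ$. If $F_t(x)=f_j(x)$ with $j\ge j(t)$, then $\Delta F_t(x)\ge\Delta f_j(x)$, because $F_t\le f_j$. Hence
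\begin{equation}\label{eq:budget}
\delta_o-\Delta F_t\le\sigma_t,\qquad\|\sigma_t\|_2^2\le2^{2-j(t)}\le\frac8{\omega_t}+\frac8T.
\end{equation}

\smallskip\noindent\emph{Step 2: the toppling.}
Let $U_0:=0$, and for $t<T$ define
\[
\nu_t:=\delta_o-\Delta U_t,\qquad U_{t+1}:=\min\{F_t,\ U_t+\nu_t/\pi\},\qquad u_t:=U_{t+1}-U_t,
\]
with $\nu_T:=\delta_o-\Delta U_T$. Put $r_t:=\nu_t-\pi u_t\ge0$, so that
\begin{equation}\label{eq:split}
\nu_{t+1}=r_t+\pi Pu_t.
\end{equation}
Since $U_t\le F_t$, induction shows that $\nu_t\ge0$ and $u_t\ge0$. Also $u_t$ is supported in $\G_t^\circ$, so $\Delta u_t=\Delta_tu_t$ and $\pi u_t=\pi_tu_t$. Thus $(u_t)$ is a toppling sequence for $\{\G_t\}$, with masses $\nu_t$.

From $U_{t+1}\le\delta_o/\pi+PU_t$ we get by induction
\[
\sum_{t<T}u_t(o)=U_T(o)\le H.
\]
Since $\nu_t\ge\pi u_t$, Lemma \ref{lem:fwd} then gives $\sum_{t<T}\|u_t\|^2_\pi\le2H$.

If $r_t(x)>0$, then $U_{t+1}(x)=F_t(x)$, while $U_{t+1}\le F_t$ everywhere. By \eqref{eq:split} and \eqref{eq:budget},
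\[
r_t(x)\le\nu_{t+1}(x)=(\delta_o-\Delta U_{t+1})(x)\le(\delta_o-\Delta F_t)(x)\le\sigma_t(x).
\]
So $0\le r_t\le\sigma_t$ everywhere. As $\pi_t\ge1$ on the support of $\nu_{t+1}$, \eqref{eq:split} gives
\[
\|\nu_{t+1}\|^2_{1/\pi_t}\le\|\nu_{t+1}\|_2^2\le2\|\sigma_t\|_2^2+2D\|u_t\|^2_\pi.
\]
Substituting these bounds in \eqref{eq:thomson},
\[
\cG(T)\le C\Big((3+4D)H+16+16\sum_{t<T}\frac1{\omega_t}\Big).
\]
Since $H\ge1/D$, this proves \eqref{eq:vol}. The statement about the type follows from Proposition \ref{ppn:01}.\qed

\medskip
It remains to estimate the harmonic volume of IDLA. That the cluster nearly has a mean value property is the idea behind the shape theorems on $\Z^d$ \cite{LBG,JLS}. We need only a weak $\ell^2$ form of it, and this form holds on every graph. Let $A_n^\circ$ be the set of vertices of $A_n$ all of whose neighbors lie in $A_n$. It is the interior of the subgraph induced by $A_n$.

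\begin{lem}\label{lem:idla}
Almost surely, $\liminf_{n\to\infty}\omega(A_n^\circ)/n\ge1/(2D^2)$.
\end{lem}

\begin{proof}
Let $\cF_m:=\sigma(A_1,\dots,A_m)$. Given $\cF_m$, stop simple random walk from $o$ at the first time it is outside $A_m^\circ$. Let $\eta_m$ be the law of the stopping position, which is supported on $A_m\setminus A_m^\circ$. Let $f_m(x)$ be the expected number of visits to $x$ before stopping, divided by $\pi(x)$. Then $f_m\ge0$ is supported in $A_m^\circ$, and $\delta_o-\Delta f_m=\eta_m$.

Put $Z_n:=\sum_{m\le n}\eta_m$ and $S_n:=\|Z_n\|_2^2$. Using the test function $n^{-1}\sum_{m\le n}f_m$, we get
\begin{equation}\label{eq:Sn}
\frac1{\omega(A_n^\circ)}\le\frac{S_n}{n^2}.
\end{equation}

Let $y_m$ be the vertex added to $A_m$, and put $\xi_m:=\sum_{x\sim y_m}Z_m(x)$. The particle that settles at $y_m$ first leaves $A_m^\circ$ at $x$ with probability $\eta_m(x)$. It then steps out of $A_m$ with probability at least $1/D$, in which case $x\sim y_m$. Therefore $\E[\xi_m\mid\cF_m]\ge\la\eta_m,Z_m\ra/D$, and
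\begin{equation}\label{eq:comp}
S_n\le2\sum_{m\le n}\la\eta_m,Z_m\ra\le2D\sum_{m\le n}\E[\xi_m\mid\cF_m].
\end{equation}
The vertices $y_m$ are distinct, so each $x$ is adjacent to at most $D$ of them. Since $Z_n$ has total mass $n$,
\begin{equation}\label{eq:xi}
\sum_{m\le n}\xi_m\le Dn,\qquad\sum_{m\le n}\xi_m^2\le D^2S_n.
\end{equation}
By \eqref{eq:comp} and the first bound, $\E S_n\le2D^2n$. The second bound then gives $\sum_{m\le n}\E\xi_m^2\le2D^4n$, so $\sum_m\E\xi_m^2/m^2<\infty$. By martingale convergence and Kronecker's lemma,
\[
\frac1n\sum_{m\le n}\big(\xi_m-\E[\xi_m\mid\cF_m]\big)\to0\qquad\text{almost surely}.
\]
With \eqref{eq:comp} and \eqref{eq:xi}, this gives $\limsup_nS_n/n\le2D^2$. Now use \eqref{eq:Sn}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:idla}.}
By Lemma \ref{lem:idla} and $\omega\ge1$, for almost every realization there is $\kappa>0$ with $\omega(A_n^\circ)\ge\kappa n$ for all $n$. Fix such a realization and any schedule $n(\cdot)$. Then $\omega(\G_t^\circ)\ge\kappa n(t)$ and $v(t)\le Dn(t)$. Since $1\le\pi_t(o)\le D$, the two-sided estimate follows from \eqref{eq:vol}. The statement about the type follows from Proposition \ref{ppn:01}.\qed

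\end{document}
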